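\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\qq}{{p'(\cdot)}}

\begin{document}

\title[Doob's inequality with variable exponents]{Doob's maximal inequality with variable exponents for arbitrary filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary filtration of a probability space, we determine all exponents $p(\cdot):\Omega\to[1,\infty]$ for which Doob's maximal operator is bounded on $L^{p(\cdot)}$. If $p_->1$, it is necessary and sufficient that $p(\cdot)$ satisfy a Muckenhoupt condition on the atoms of the filtration and be measurable on the non-atomic part of each $\sigma$-algebra. In this case we bound the operator norm by the optimal power of the Muckenhoupt constant. If $p_-=1$, the characterization contains one more condition, which is tested on characteristic functions only. As applications, we obtain the dual Doob, Burkholder--Davis--Gundy and John--Nirenberg inequalities. Neither regularity of the filtration nor any log-H\"older type condition is assumed.
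\end{abstract}
\maketitle

\section{Introduction}

Given a measurable function $p(\cdot)$ with values in $[1,\infty]$ on a space with measure $\mu$, the variable Lebesgue space $L^\pp$ is defined by the norm
$$\|f\|_\pp=\inf\{\lambda>0:\rho_\pp(f/\lambda)\le1\},\qquad \rho_\pp(f)=\int|f(x)|^{p(x)}\,d\mu,$$
where $t^\infty=0$ for $t\le 1$ and $t^\infty=\infty$ for $t>1$. We write $p_-(A)$ and $p_+(A)$ for the essential infimum and supremum of $\pp$ on $A$, and omit $A$ when it is the whole space. The conjugate exponent is denoted by $\qq$.

On $\mathbb R^n$, the Hardy--Littlewood maximal operator is by now well understood in these spaces. For $1<p_-\le p_+<\infty$ its boundedness was characterized by Diening \cite{Die}. Other criteria are due to Lerner \cite{LerA} and, with weights, to Gon\c calves, Oikari and Roberts \cite{GOR}. Kopaliani \cite{Kop} showed that the Muckenhoupt condition $\|\chi_Q\|_\pp\|\chi_Q\|_\qq\le C|Q|$ suffices when $\pp$ is constant outside a ball; see also \cite{Ler10}. Adamadze, Diening and Kopaliani \cite{ADK} allowed $p_+=\infty$. Shalukhina \cite{Sha} then proved that this condition is necessary and sufficient on bounded spaces of homogeneous type, provided that $p_->1$. In all these results the measure is doubling.

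Now let $(\Omega,\F,\Pb)$ be a probability space with a filtration $(\F_n)_{n\ge0}$, and let $\mathcal P$ be the set of measurable functions $\pp:\Omega\to[1,\infty]$. Put $\E_n=\E(\cdot|\F_n)$ and $Mf=\sup_{n\ge0}|\E_nf|$. We study Doob's inequality
\begin{equation}\label{doob}
\|Mf\|_\pp\le C\|f\|_\pp,\qquad f\in L^\pp,
\end{equation}
whose best constant we denote by $\|M\|_\pp$. Aoyama \cite{Ao} proved \eqref{doob} for $\F_0$-measurable exponents with $1<p_-\le p_+<\infty$, and Nakai and Sadasue \cite{NS} showed that this measurability is not necessary. In the same range, Jiao, Zhou, Hao and Chen \cite{JZHC} proved \eqref{doob} when each $\F_n$ is generated by countably many atoms and
\begin{equation}\label{osc}
\Pb(A)^{p_-(A)-p_+(A)}\le K_0
\end{equation}
for all $A\in\F$. They observed that \eqref{osc} does not cover the example in \cite{NS}, and they asked whether the assumption on the filtration can be dropped. Later work requires \eqref{osc} only for atoms \cite{JWWZ}, and Weisz \cite{We} reached $p_+=\infty$ under the analogous condition on $1/\pp$. These conditions are sufficient but not necessary.

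Our first aim is to characterize \eqref{doob} for every filtration and every $\pp\in\mathcal P$. Two quantities are needed. Let $D_n$ be the non-atomic part of $\F_n$, that is, the complement of the union of its atoms.

\begin{definition}\label{defA}
Let $\pp\in\mathcal P$. If $\chi_{D_n}/\pp$ is $\F_n$-measurable for every $n$, we set
$$[p]=\max\Big\{1,\ \sup_{n\ge0}\ \sup_{A\text{ atom of }\F_n}\frac{\|\chi_A\|_\pp\|\chi_A\|_\qq}{\Pb(A)}\Big\}.$$
Otherwise we set $[p]=\infty$. In both cases $[p']=[p]$.
\end{definition}

\begin{definition}\label{defk}
For stopping times $\tau_0\le\tau_1\le\cdots$ we always write $\Omega_j=\{\tau_j<\infty\}$. The sequence is called \emph{sparse} if $\Pb(\Omega_{j+1}|\F_{\tau_j})\le1/2$ on $\Omega_j$ for all $j$. We denote by $\kappa(p)$ the least integer $k\ge1$ such that
$$\|\chi_{\Omega_k}\|_\qq\le\tfrac12\|\chi_{\Omega_0}\|_\qq\qquad\text{for every sparse sequence},$$
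with $\kappa(p)=\infty$ if there is no such integer.
\end{definition}

Our main result, Theorem \ref{main}, states that for every filtration and every $\pp\in\mathcal P$,
\begin{equation}\label{mainineq}
\tfrac1{17}\max\{[p],\kappa(p)\}\le\|M\|_\pp\le2^{21}\,[p]\,\kappa(p)^{1/p_-}.
\end{equation}
When $p_->1$, the finiteness of $[p]$ implies that of $\kappa(p)$. So in this case \emph{Doob's inequality holds if and only if $[p]<\infty$}, which turns out to mean that the operators $\E_n$ are uniformly bounded on $L^\pp$. Moreover (Theorem \ref{main2}),
\begin{equation}\label{buck}
\|M\|_\pp\le 2^{18}\,r\,(8[p])^{r},\qquad r=(p_-)'.
\end{equation}
In particular, the question of \cite{JZHC} has a positive answer. The estimates \eqref{mainineq} and \eqref{buck} are counterparts of the weighted bounds of Hyt\"onen and P\'erez \cite{HP} and of Buckley \cite{Bu}, respectively.

Our second aim, pursued in Section 4, is to show that these statements are sharp. The power $(p_-)'$ in \eqref{buck} cannot be lowered, even for the dyadic filtration. The condition $\kappa(p)<\infty$ can neither be omitted nor replaced by $p_->1$, although the replacement is possible for atomic filtrations which generate a non-atomic $\sigma$-algebra. In Section 5 we derive the dual Doob, Burkholder--Davis--Gundy and John--Nirenberg inequalities from $[p]<\infty$ and $p_+<\infty$. They were obtained under conditions of the type \eqref{osc} in \cite{JZHC,JWWZ,We}.

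Some ingredients of the proof are known. The weak type estimate rests on a Jensen type inequality which goes back to \cite{Kop,Ler10,ADK}. We obtain it from Lemma \ref{pair}, a conditional version of the interpolation of admissible pairs in \cite{GOR}. Sparse stopping times are a standard tool; see for instance \cite{CZZ}. The condition $\kappa(p)<\infty$ is related to the $\mathcal A_\infty$ conditions of \cite{Die,LerA}, which involve arbitrary step functions. The sparse estimate in \cite{GOR} does not seem to rely on doubling, and it could presumably be adapted to give the sufficiency of $[p]<\infty$ for atomic filtrations and $1<p_-\le p_+<\infty$. The main new step here is Proposition \ref{key}, which passes from characteristic functions to sparse sums with an absolute constant. It is this step that gives the whole range of exponents and the optimal power. Self-improvement arguments are not available in our setting: $M$ may be bounded on $L^\pp$ and unbounded on every $L^{\pp/s}$ with $1<s\le p_-$ (Example \ref{open}).

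Relations between sets and functions, including measurability, are understood up to null sets. We write $X\lesssim Y$ if $X\le CY$ with a constant whose dependence is indicated in the context, and $X\approx Y$ if $X\lesssim Y\lesssim X$.

\section{Preliminaries and lemmas}

For $\pp\in\mathcal P$ we put
$$u=1/\pp,\qquad v=1/\qq=1-u,$$
and we agree that $t^0=1$ for all $t\ge0$. We write $f_n=\E_nf$, and $f_\tau=\E_\tau f=\E(f|\F_\tau)$ on $\{\tau<\infty\}$. Young's inequality $st\le s^{p(x)}+t^{p'(x)}$ holds for all $s,t\ge0$, also at the points where $p(x)\in\{1,\infty\}$.

\begin{lemma}[see {\cite[Section 3.2]{DHHR}}]\label{basic}
Let $\pp\in\mathcal P$. Then $L^\pp$ is a Banach lattice, and $0\le g_k\uparrow g$ implies $\|g_k\|_\pp\uparrow\|g\|_\pp$. For every measurable $f$, we have $\|f\|_\pp\le1$ if and only if $\rho_\pp(f)\le1$, and
$$\tfrac12\|f\|_\pp\le\sup_{\|g\|_\qq\le1}\E|fg|\le2\|f\|_\pp .$$
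\end{lemma}

\begin{lemma}\label{elem}
Let $\pp\in\mathcal P$ and $1\le r<\infty$.
\begin{enumerate}
\item If $\|f\|_\pp\le1$, then $|f|\le Z^u$ for some $Z\ge0$ with $\E Z\le1$. Conversely, $\|Z^u\|_\pp\le\max\{1,\E Z\}$ for all $Z\ge0$.
\item If $\Pb(A)>0$ and $0\le\alpha\le u\le\beta$ on $A$, then $\Pb(A)^\beta\le\|\chi_A\|_\pp\le\Pb(A)^\alpha$.
\item If $p_+\le r$ and $B_1,\dots,B_N$ are disjoint with union $B$, then $\sum_i\|\chi_{B_i}\|_\pp^r\le\|\chi_B\|^r_\pp$.
\item If $\pp\ge r$ on $B=B_1\cup\dots\cup B_N$, then $\|\chi_B\|_\pp\le N^{1/r}\max_i\|\chi_{B_i}\|_\pp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $Z=|f|^\pp$. For the converse, let $c=\max\{1,\E Z\}$ and note that $(Z^u/c)^\pp\le Z/c$. Assertion (2) holds because $t^p$ increases with $p$ when $t>1$. For (3), let $g_i=\chi_{B_i}/\|\chi_B\|_\pp$. Then $\sum_i\rho_\pp(g_i)\le1$, and $\|g_i\|_\pp^r\le\rho_\pp(g_i)$ since $\rho_\pp(g_i)\le 1$ and $p_+\le r$. For (4), let $c$ be the maximum on the right. Then $\rho_\pp(\chi_B/(cN^{1/r}))\le N^{-1}\sum_i\rho_\pp(\chi_{B_i}/c)\le1$.
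\end{proof}

In the rest of this section we assume that $K=[p]<\infty$. We define adapted sequences $(m_n)$, $(a_n)$, $(b_n)$ with values in $[0,1]$. On an atom $A$ of $\F_n$ they are the constants given by
$$m_n=\Pb(A),\qquad m_n^{a_n}=\|\chi_A\|_\pp,\qquad m_n^{b_n}=\|\chi_A\|_\qq,$$
with $a_n=b_n=1/2$ if $\Pb(A)=1$. This is possible by Lemma \ref{elem}(2). On $D_n$ we put $m_n=0$, $a_n=u$ and $b_n=v$. In the next three lemmas $\tau$ is a stopping time, $B\in\F_\tau$ and $B\subset\{\tau<\infty\}$.

\begin{lemma}\label{pair}
Let $\lambda$ be $\F_\tau$-measurable, with $1\le\lambda<\infty$ and $\lambda m_\tau\le1$ on $B$. Then on $B$
$$\E_\tau\big[(\lambda^{a_\tau})^\pp\big]\le\lambda,\qquad \E_\tau\big[(\lambda^{b_\tau})^\qq\big]\le\lambda,\qquad\lambda\le K\lambda^{a_\tau}\lambda^{b_\tau}.$$
\end{lemma}

\begin{proof}
We work on $B\cap\{\tau=n\}$. The inequalities are clear on $D_n$ and on $\{\lambda=1\}$. On an atom $A$ of $\F_n$ where $\lambda>1$, we drop the index $n$ and write $\lambda=m^{-\theta}$ with $0<\theta\le1$. By Jensen's inequality,
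$$\frac1m\int_A(\lambda^a)^{p(x)}\,d\Pb\le\Big(\frac1m\int_A(m^{-a})^{p(x)}\,d\Pb\Big)^\theta\le m^{-\theta}=\lambda .$$
The second inequality is proved in the same way. Finally, $\lambda^{1-a-b}=(m^{a+b-1})^\theta\le K^\theta\le K$.
\end{proof}

\begin{lemma}\label{size}
If $\Pb(B)>0$ and $b_\tau\ge\beta$ on $B$ for a constant $\beta\ge0$, then $\|\chi_B\|_\qq\le\Pb(B)^\beta$.
\end{lemma}

\begin{proof}
An atom of $\F_n$ is either contained in $B\cap\{\tau=n\}$ or disjoint from it. Hence $m_\tau\le\Pb(B)$ on $B$. Lemma \ref{pair} with $\lambda=1/\Pb(B)$ gives $\rho_\qq(\lambda^\beta\chi_B)\le\lambda\Pb(B)=1$.
\end{proof}

\begin{lemma}\label{level}
Let $f\ge0$ and $\|f\|_\pp\le1$. Let $t$ be $\F_\tau$-measurable with $1<t\le f_\tau/(2K)$ on $B$. Then $a_\tau>0$ on $B$, and $\lambda=t^{1/a_\tau}$ satisfies $t\le\lambda<\infty$ and $\lambda m_\tau\le1$ on $B$.
\end{lemma}

\begin{proof}
On an atom of $\F_n$ contained in $B\cap\{\tau=n\}$, Lemma \ref{basic} gives
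$$1<t\le\frac{2m_n^{b_n}}{2Km_n}\le m_n^{-a_n},$$
and the assertions follow. On $D_n$ we only have to check that $a_n>0$. The set $D_n\cap\{a_n=0\}$ belongs to $\F_n$, and $f\le1$ on it because $\pp=\infty$ there. Hence $f_n\le1$ on this set, which therefore does not meet $B\cap\{\tau=n\}$.
\end{proof}

\section{Doob's maximal inequalities}

We start with the weak type inequality, which is governed by $[p]$ alone.

\begin{theorem}\label{weak}
Let $\pp\in\mathcal P$. The following are equivalent:
\begin{enumerate}
\item $[p]<\infty$;
\item $\|f_\tau\chi_{\{\tau<\infty\}}\|_\pp\le C\|f\|_\pp$ for all $f\in L^\pp$ and all stopping times $\tau$;
\item $\|\E_nf\|_\pp\le C\|f\|_\pp$ for all $f\in L^\pp$ and $n\ge0$;
\item $y\|\chi_{\{Mf>y\}}\|_\pp\le C\|f\|_\pp$ for all $f\in L^\pp$ and $y>0$.
\end{enumerate}
In each of {\rm(2)--(4)} the best constant lies between $[p]/2$ and $4[p]$.
\end{theorem}

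\begin{proof}
Suppose that $K=[p]<\infty$, $f\ge0$ and $\|f\|_\pp\le1$. Put $t=f_\tau/(2K)$ and $B=\{\tau<\infty,\ t>1\}$. Take $\lambda$ from Lemma \ref{level} and let $s=\lambda^{b_\tau}$. By Lemma \ref{pair} and Young's inequality, we have on $B$
$$2\lambda\le2Kts=\E_\tau(fs)\le\E_\tau(f^\pp)+\lambda .$$
Thus $\E_\tau(t^\pp)\le\lambda\le\E_\tau(f^\pp)$ on $B$, and so $\|t\chi_B\|_\pp\le1$. Since $\|1\|_\pp=1$, we obtain (2) with $C=4K$.

Clearly (2) implies (3). It also implies (4), by taking $\tau=\inf\{n:|f_n|>y\}$. Each of (3) and (4) yields
\begin{equation}\label{w1}
y\|\chi_{\{f_n>y\}}\|_\pp\le C\|f\|_\pp,\qquad f\ge0,\ y>0,\ n\ge0 .
\end{equation}
It remains to deduce $[p]\le2C$ from \eqref{w1}. The choice $f=1$ shows that $C\ge1$. If $A$ is an atom of $\F_n$, then \eqref{w1} gives $\|\chi_A\|_\pp\E(f\chi_A)\le C\Pb(A)\|f\|_\pp$. By Lemma \ref{basic}, $\|\chi_A\|_\pp\|\chi_A\|_\qq\le2C\Pb(A)$.

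Assume that $u\chi_{D_n}$ is not $\F_n$-measurable. Then the conditional distribution of $u$ given $\F_n$ fails to be a point mass on a subset of $D_n$ of positive measure. So there are rational numbers $0<\alpha<\beta<1$ and $\delta>0$ such that
\begin{equation}\label{G}
G=D_n\cap\{\Pb(u\le\alpha|\F_n)>\delta\}\cap\{\Pb(u\ge\beta|\F_n)>\delta\}
\end{equation}
has positive measure. This set contains sets $A\in\F_n$ of arbitrarily small measure $m>0$. For $f=\chi_{A\cap\{u\ge\beta\}}$ we have $f_n>\delta$ on $A$. Lemma \ref{elem}(2) and \eqref{w1} now give
$$\delta(\delta m)^\alpha\le\delta\|\chi_{A\cap\{u\le\alpha\}}\|_\pp\le C\|f\|_\pp\le Cm^\beta,$$
which is false for small $m$.
\end{proof}

We turn to the strong type inequality. Let $(\tau_j)$ be sparse, and let $U\in\F_{\tau_j}$ with $U\subset\Omega_j$. The stopping times which are equal to $\tau_j,\tau_{j+1},\dots$ on $U$ and to $\infty$ outside $U$ again form a sparse sequence. Hence, if $\kappa=\kappa(p)<\infty$, iteration of Definition \ref{defk} gives
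\begin{equation}\label{decay}
\|\chi_{U\cap\Omega_{j+k}}\|_\qq\le2^{-\lfloor k/\kappa\rfloor}\|\chi_U\|_\qq,\qquad k\ge0 .
\end{equation}
Note also that $\Pb(\Omega_j)\le2^{-j}$, so almost every point lies in finitely many $\Omega_j$.

\begin{proposition}\label{key}
Suppose that $[p]<\infty$ and $\kappa=\kappa(p)<\infty$. Let $(\tau_j)_{j\ge0}$ be sparse, let $B_j\in\F_{\tau_j}$ with $B_j\subset\Omega_j$, and let $\lambda_j$ be $\F_{\tau_j}$-measurable functions such that
$$\lambda_j\ge2^j\ \text{ on }B_j,\qquad\sum_{j\ge0}\E(\lambda_j\chi_{B_j})\le2 .$$
Then the functions $s_j=\lambda_j^{b_{\tau_j}}\chi_{B_j}$ satisfy
$$\Big\|\sum_{j\ge0}s_j\Big\|_\qq\le2^{18}\kappa^{1/p_-}.$$
\end{proposition}

\begin{proof}
We first cut each $B_j$ into sets on which $\lambda_j$ and $s_j$ are essentially constant. For a triple of integers $\gamma=(j,\ell,k)$ with $0\le j<\ell$ and $0\le k\le\ell$, put
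$$U_\gamma=B_j\cap\{2^{\ell-1}\le\lambda_j<2^\ell\}\cap\{k\le\ell\,b_{\tau_j}<k+1\},\qquad\varepsilon_\gamma=2^\ell\,\Pb(U_\gamma)+\ell^{-4}.$$
For fixed $j$, the sets $U_\gamma$ belong to $\F_{\tau_j}$, and they partition $B_j$ because $\lambda_j\ge2^j$. On $U_\gamma$ we have $s_j\le2^{k+1}$. There are only $\ell(\ell+1)$ triples with a given $\ell$, and therefore
\begin{equation}\label{eps}
\sum_\gamma\varepsilon_\gamma\le4+\sum_{\ell\ge1}(\ell^{-2}+\ell^{-3})<7 .
\end{equation}

On $\Omega_0$ let $N=\max\{j:\tau_j<\infty\}$, and on $\Omega_j$ let $h_j=(3/2)^{\lfloor(N-j)/\kappa\rfloor}$. Then
\begin{equation}\label{h}
h_j\ge1,\qquad\sum_{j=0}^Nh_j^{-1}\le3\kappa .
\end{equation}
If $\Pb(U_\gamma)>0$, then \eqref{decay} and Lemma \ref{size} give
$$\|h_j\chi_{U_\gamma}\|_\qq\le\sum_{i\ge0}(3/2)^i\|\chi_{U_\gamma\cap\Omega_{j+i\kappa}}\|_\qq\le4\|\chi_{U_\gamma}\|_\qq\le4\,\Pb(U_\gamma)^{k/\ell}.$$
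By Lemma \ref{elem}(1), there is $Z_\gamma\ge0$ with $\E Z_\gamma\le1$ such that $h_j\le4\,\Pb(U_\gamma)^{k/\ell}Z_\gamma^v$ on $U_\gamma$. If $U_\gamma$ is a null set, let $Z_\gamma=0$. It follows that
\begin{equation}\label{sh}
s_jh_j\le8\big(2^\ell\,\Pb(U_\gamma)\big)^{k/\ell}Z_\gamma^v\le8\,\varepsilon_\gamma^{k/\ell-v}(\varepsilon_\gamma Z_\gamma)^v\qquad\text{on }U_\gamma .
\end{equation}
Define
$$Y_j=\sum_{\ell,k}\varepsilon_{(j,\ell,k)}Z_{(j,\ell,k)},\qquad Y=\sum_jY_j,\qquad W=\sum_j\lambda_j\chi_{B_j},$$
so that $\E Y\le7$ and $\E W\le2$. At a point of $U_\gamma$ we distinguish two cases.

\emph{Case 1: $\ell v\le k+2\log_2\ell$.} If $v\le k/\ell$, then $\varepsilon_\gamma^{k/\ell-v}\le7$ by \eqref{eps}. If $v>k/\ell$, then $\varepsilon_\gamma\ge\ell^{-4}$ gives
$$\varepsilon_\gamma^{k/\ell-v}\le2^{8(\log_2\ell)^2/\ell}\le2^{10},$$
since $(\log_2\ell)^2\le5\ell/4$. In either case \eqref{sh} yields $s_j\le2^{13}h_j^{-1}Y_j^v$.

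\emph{Case 2: $\ell v>k+2\log_2\ell$.} Then
$$s_j\le2^{k+1}\le2\ell^{-2}\,2^{\ell v}\le4\ell^{-2}\lambda_j^v\le4(j+1)^{-2}W^v .$$

By \eqref{h} and H\"older's inequality for sums, at almost every point of $\Omega_0$ we have
$$\sum_{j=0}^Nh_j^{-1}Y_j^v\le\sum_{j=0}^Nh_j^{-u}Y_j^v\le(3\kappa)^uY^v\le3\kappa^{1/p_-}Y^v .$$
Adding the bounds from the two cases, we get
$$\sum_js_j\le3\cdot2^{13}\kappa^{1/p_-}Y^v+7W^v .$$
Lemma \ref{elem}(1) gives $\|Y^v\|_\qq\le7$ and $\|W^v\|_\qq\le2$, and the proposition follows.
\end{proof}

\begin{theorem}\label{main}
Let $(\F_n)_{n\ge0}$ be any filtration and let $\pp\in\mathcal P$. Then $M$ is bounded on $L^\pp$ if and only if $[p]<\infty$ and $\kappa(p)<\infty$. In this case
$$\tfrac1{17}\max\{[p],\kappa(p)\}\le\|M\|_\pp\le2^{21}\,[p]\,\kappa(p)^{1/p_-}.$$
\end{theorem}

\begin{proof}
Suppose that $M$ is bounded. Then $\|M\|_\pp\ge1$, and $[p]\le2\|M\|_\pp$ by Theorem \ref{weak}. Let $(\tau_j)$ be sparse, $f\ge0$ and $\|f\|_\pp\le1$. For $j<k$, sparseness gives
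$$\E(f\chi_{\Omega_k})\le\E(f_{\tau_j}\chi_{\Omega_j})\le2\E(f_{\tau_j}\chi_{\Omega_j\setminus\Omega_{j+1}}).$$
Summing over $j<k$, we find that
$$k\,\E(f\chi_{\Omega_k})\le2\E(\chi_{\Omega_0}Mf)\le4\|M\|_\pp\|\chi_{\Omega_0}\|_\qq .$$
By Lemma \ref{basic}, $k\|\chi_{\Omega_k}\|_\qq\le8\|M\|_\pp\|\chi_{\Omega_0}\|_\qq$. Hence $\kappa(p)\le\lceil16\|M\|_\pp\rceil\le17\|M\|_\pp$.

Conversely, let $K=[p]$ and $\kappa=\kappa(p)$ be finite, and put $L=2^{19}K\kappa^{1/p_-}$. Given $f\ge0$ with $\|f\|_\pp\le1$, define
$$\tau_0=\inf\{n:f_n>L\},\qquad\tau_{j+1}=\inf\{n>\tau_j:f_n>2f_{\tau_j}\}.$$
This sequence is sparse, because on $\Omega_j$
$$2f_{\tau_j}\Pb(\Omega_{j+1}|\F_{\tau_j})\le\E_{\tau_j}(f_{\tau_{j+1}}\chi_{\Omega_{j+1}})\le f_{\tau_j}.$$
On $\Omega_j$ let $t_j=f_{\tau_j}/L$, so that $t_j>2^j$. By construction,
\begin{equation}\label{dom}
Mf\le L\ \text{ outside }\Omega_0,\qquad Mf\le2Lt_j\ \text{ on }\Omega_j\setminus\Omega_{j+1}.
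\end{equation}
Since $L\ge2K$, Lemma \ref{level} shows that $\lambda_j=t_j^{1/a_{\tau_j}}$ satisfies $2^j<\lambda_j<\infty$ and $\lambda_jm_{\tau_j}\le1$ on $\Omega_j$. We claim that
\begin{equation}\label{claim}
\sum_{j\ge0}\E(\lambda_j\chi_{\Omega_j})\le1 .
\end{equation}

Each $\Omega_j$ has a countable partition into sets $B\in\F_{\tau_j}$ with $\E(\lambda_j\chi_B)\le1$. Indeed, the atoms of $\F_n$ contained in $\{\tau_j=n\}$ have this property, and for each integer $i\ge1$ the set $D_n\cap\{\tau_j=n,\ i-1<\lambda_j\le i\}$ can be cut into $i$ sets in $\F_n$ of equal measure. Arrange all the resulting pairs $(j,B)$ in one sequence. If \eqref{claim} fails, take the shortest initial segment for which the sum of the numbers $\E(\lambda_j\chi_B)$ exceeds $1$. This produces sets $B_j\in\F_{\tau_j}$, $B_j\subset\Omega_j$, with
$$1<\sum_j\E(\lambda_j\chi_{B_j})\le2 .$$
Let $s_j$ be as in Proposition \ref{key}. By Lemma \ref{pair}, $\lambda_j\chi_{B_j}\le Kt_js_j$. Since $s_j$ is $\F_{\tau_j}$-measurable, we get
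$$1<K\sum_j\E(t_js_j)=\frac KL\,\E\Big(f\sum_js_j\Big)\le\frac{2K}L\Big\|\sum_js_j\Big\|_\qq\le1 .$$
This contradiction proves \eqref{claim}.

Finally, \eqref{dom}, Lemma \ref{pair} and \eqref{claim} give
$$\rho_\pp\Big(\frac{\chi_{\Omega_0}Mf}{2L}\Big)\le\sum_j\E\big(t_j^\pp\chi_{\Omega_j}\big)\le\sum_j\E(\lambda_j\chi_{\Omega_j})\le1 .$$
Therefore $\|Mf\|_\pp\le3L\le2^{21}K\kappa^{1/p_-}$.
\end{proof}

\begin{theorem}\label{main2}
Let $(\F_n)_{n\ge0}$ be any filtration, let $1<p_-\le p_+\le\infty$, and put $r=(p_-)'$. Then $M$ is bounded on $L^\pp$ if and only if $[p]<\infty$. Moreover,
$$\kappa(p)\le r(8[p])^r,\qquad\tfrac12[p]\le\|M\|_\pp\le2^{18}\,r\,(8[p])^r .$$
\end{theorem}

\begin{proof}
The lower bound is contained in Theorem \ref{weak}. Let $K=[p]=[p']<\infty$ and let $(\tau_j)$ be sparse. On $\Omega_j$ we have $\E_{\tau_j}\chi_{\Omega_j\setminus\Omega_{j+1}}\ge1/2$. Theorem \ref{weak}, applied to $\qq$, gives $\|\chi_{\Omega_j}\|_\qq\le8K\|\chi_{\Omega_j\setminus\Omega_{j+1}}\|_\qq$. Since $\qq\le r$, Lemma \ref{elem}(3) implies
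$$\|\chi_{\Omega_{j+1}}\|_\qq^r\le\big(1-(8K)^{-r}\big)\|\chi_{\Omega_j}\|_\qq^r .$$
Hence $\kappa(p)\le\lceil r(8K)^r\ln2\rceil\le r(8K)^r$. The upper bound now follows from Theorem \ref{main}, as $r/p_-=r-1$.
\end{proof}

In particular, for $1<p_-\le p_+<\infty$ the operator $M$ is bounded on $L^\pp$ if and only if it is bounded on $L^\qq$. We can also answer the question raised in Section 3 of \cite{JZHC}.

\begin{corollary}
Let $(\F_n)_{n\ge0}$ be any filtration and let $1<p_-\le p_+<\infty$. Suppose that \eqref{osc} holds for all $A\in\bigcup_n\F_n$ of positive measure. Then $[p]\le K_0$, and every martingale $(f_n)_{n\ge0}$ satisfies
$$\big\|\sup_n|f_n|\big\|_\pp\le C\sup_n\|f_n\|_\pp,$$
where $C$ depends only on $p_-$ and $K_0$.
\end{corollary}

\begin{proof}
If a set $G$ as in \eqref{G} had positive measure, it would contain sets $A\in\F_n$ of arbitrarily small measure with $p_+(A)-p_-(A)\ge1/\alpha-1/\beta$. This contradicts \eqref{osc}, so $u\chi_{D_n}$ is $\F_n$-measurable. For an atom $A$, Lemma \ref{elem}(2) gives
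$$\frac{\|\chi_A\|_\pp\|\chi_A\|_\qq}{\Pb(A)}\le\Pb(A)^{1/p_+(A)-1/p_-(A)}\le K_0 .$$
Now apply Theorem \ref{main2} to $f_N$ and let $N\to\infty$.
\end{proof}

\section{Sharpness and the endpoint $p_-=1$}

We first show that the power of $[p]$ in Theorem \ref{main2} is optimal.

\begin{theorem}\label{sharp}
Consider $(0,1]$ with Lebesgue measure and the dyadic filtration, and let $1<p_0<\infty$. There are $c=c(p_0)>0$ and exponents $\pp$ with $p_-=p_0$ and with arbitrarily large finite $[p]$ such that
$$\|M\|_\pp\ge c\,[p]^{p_0'}.$$
\end{theorem}

\begin{proof}
Implicit constants depend only on $p_0$. Put $\alpha=1/p_0'$. Let $N$ be an even integer so large that $\beta=\alpha(1+1/N)\le(1+\alpha)/2$, and let $J=N^2$. For $n\ge1$ define
$$\phi(n)=\begin{cases}\beta n,&n\le J,\\ \beta J=\alpha(J+N),&J\le n\le J+N,\\ \alpha n,&n\ge J+N.\end{cases}$$
Let $I_n=(2^{-n},2^{1-n}]$ and $A_n=\bigcup_{i\ge n}I_i$. We define $\pp$ by $v=\phi(n)/n$ on $I_n$. Then $\alpha\le v\le\beta$, $p_-=p_0$, and
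$$\|\chi_{I_n}\|_\pp=2^{\phi(n)-n},\qquad\|\chi_{I_n}\|_\qq=2^{-\phi(n)}.$$
The increment $\phi(i+1)-\phi(i)$ vanishes for $J\le i<J+N$ and lies in $[\alpha,\beta]$ for all other $i$. The triangle inequality therefore gives $\|\chi_{A_n}\|_\pp\lesssim2^{\phi(n)-n}$. Using Lemma \ref{elem}(4) for the intervals $I_i\subset A_n$ with $J\le i<J+N$, and the triangle inequality for the others, we also get
\begin{equation}\label{An}
\|\chi_{A_n}\|_\qq\lesssim N^\beta2^{-\phi(n)}\lesssim N^\alpha2^{-\phi(n)}.
\end{equation}
The exponent is constant on every dyadic interval other than the $A_n$. Hence $[p]\lesssim N^\alpha$.

Let $\tau_j=J+j-1$ on $A_{J+j}$ and $\tau_j=\infty$ elsewhere. This sequence is sparse. By Lemma \ref{elem}(3), \eqref{decay} and \eqref{An},
$$(N/2)^\alpha2^{-\phi(J)}\le\|\chi_{A_{J+N/2}}\|_\qq\lesssim2^{-\lfloor N/(2\kappa(p))\rfloor}N^\alpha2^{-\phi(J)}.$$
Thus $\kappa(p)\gtrsim N$, and Theorem \ref{main} gives $\|M\|_\pp\gtrsim N\gtrsim[p]^{p_0'}$. Finally, $[p]\to\infty$ as $N\to\infty$, by Theorem \ref{main2}.
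\end{proof}

The condition $p_->1$ is necessary for the boundedness of the Hardy--Littlewood maximal operator on $\mathbb R^n$ \cite{DHHMS} and on non-atomic spaces of homogeneous type \cite{Sha}. The next result is a martingale version which needs no regularity.

\begin{theorem}
Suppose that each $\F_n$ is generated by a countable partition, and that $\F=\sigma(\bigcup_n\F_n)$ is non-atomic. Then $M$ is bounded on $L^\pp$ if and only if $p_->1$ and $[p]<\infty$.
\end{theorem}

\begin{proof}
By Theorems \ref{main} and \ref{main2}, it is enough to rule out that $p_-=1$ while $K=[p]$ and $\kappa=\kappa(p)$ are finite.

Since $\F$ is non-atomic, $m_n\to0$ almost everywhere. Thus for any stopping time $\tau$, the stopping time $\sigma=\inf\{n>\tau:m_n\le m_\tau/2\}$ is finite on $\{\tau<\infty\}$. Each atom $A\subset\{\tau<\infty\}$ of $\F_\tau$ is the union of a sequence of atoms of $\F_\sigma$ of measure at most $\Pb(A)/2$. We divide this sequence into three classes: the longest initial segment of total measure at most $\Pb(A)/2$, the next atom, and the rest. Each class has total measure at most $\Pb(A)/2$. Restricting $\sigma$ to the three classes, we write $\{\tau<\infty\}$ as the union of three sets $\{\tau'<\infty\}$, where $\tau'\ge\tau$ is a stopping time and $\Pb(\tau'<\infty|\F_\tau)\le1/2$. By iteration and \eqref{decay}, for every $i\ge1$ each atom $A$ of $\F_n$ is the union of $3^{i\kappa}$ sets $B$ with $\|\chi_B\|_\qq\le2^{-i}\|\chi_A\|_\qq$.

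Let $1<r<\infty$. As $p_-=1$, the set $H=\{\qq\ge r\}$ has positive measure. By the martingale convergence theorem, $\Pb(A\cap H)\ge\Pb(A)/2$ for an atom $A$ of some $\F_n$. Theorem \ref{weak} and Lemma \ref{elem}(4), both applied to $\qq$, give
$$\|\chi_A\|_\qq\le8K\|\chi_{A\cap H}\|_\qq\le8K\,3^{i\kappa/r}2^{-i}\|\chi_A\|_\qq .$$
Hence $2^i\le8K\,3^{i\kappa/r}$. Letting $r\to\infty$ and then $i\to\infty$, we reach a contradiction.
\end{proof}

In general, $\kappa(p)$ cannot be eliminated from Theorem \ref{main}.

\begin{example}
On $(0,1]$ let $A_n=(0,2^{-n^2}]$ and $I_n=A_n\setminus A_{n+1}$ for $n\ge0$. Let $\F_n$ have the atoms $I_0,\dots,I_{n-1},A_n$. We consider two exponents, both with $p_-=1$ and $p_+\le2$.

(a) Let $v=(n+2)^{-2}$ on $I_n$. Then $\|\chi_{I_n}\|_\qq\approx1$ and $\|\chi_{I_n}\|_\pp\approx2^{-n^2}$, and the same estimates hold for $A_n$. So $[p]<\infty$. The stopping times equal to $j$ on $A_j$ and to $\infty$ elsewhere form a sparse sequence for which $\|\chi_{\Omega_j}\|_\qq$ does not tend to $0$. By \eqref{decay}, $\kappa(p)=\infty$. Hence $M$ is of weak type but unbounded.

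(b) Let $v=(n+2)^{-1}$ on $I_n$. Then $\|\chi_{I_n}\|_\qq\approx2^{-n}$ and $\|\chi_{I_n}\|_\pp\approx2^{n-n^2}$. The same estimates hold for $A_n$ by the triangle inequality, so again $[p]<\infty$. Let $(\tau_j)$ be sparse with $\Omega_{k+1}\neq\emptyset$. The set $\Omega_{j+1}$ is a union of intervals $I_i$, and by sparseness none of them belongs to $\F_{\tau_j}$. Hence for each $j\le k$ there is $n_j$ such that $\tau_j=n_j$ on $A_{n_j}$ and $\Omega_{j+1}\subset A_{n_j}$. Sparseness also forces $n_0<\dots<n_k$. Therefore $A_{n_0}\subset\Omega_0$ and $\Omega_{k+1}\subset A_{n_0+k}$, which gives $\|\chi_{\Omega_{k+1}}\|_\qq\lesssim2^{-k}\|\chi_{\Omega_0}\|_\qq$. Thus $\kappa(p)<\infty$, and $M$ is bounded although $p_-=1$.
\end{example}

\begin{example}\label{open}
Let $(A_i)_{i\ge1}$ be a partition of $\Omega$ with $\Pb(A_i)=\mu_i=2^{-i}$, and let $B_i\subset A_i$ have measure $\mu_i^{4/3}$. Let $\F_0$ be generated by the $A_i$, and for $n\ge1$ let $\F_n$ be generated by the $A_i$ and the $B_i$. Put $\pp=2$ on $\bigcup_iB_i$ and $\pp=3$ elsewhere. Then $\|\chi_{A_i}\|_\pp\le\mu_i^{1/3}$ and $\|\chi_{A_i}\|_\qq\le2\mu_i^{2/3}$. So $[p]\le2$ and $M$ is bounded on $L^\pp$, even though $\pp$ has oscillation $1$ on arbitrarily small atoms. However, for $1<s\le2$,
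$$\mu_i^{-1}\|\chi_{A_i}\|_{\pp/s}\|\chi_{A_i}\|_{(\pp/s)'}\gtrsim\mu_i^{-1}\mu_i^{s/3}\mu_i^{\frac43(1-\frac s2)}=\mu_i^{(1-s)/3}\to\infty .$$
Hence $M$ is not even of weak type on $L^{\pp/s}$.
\end{example}

\section{Martingale inequalities and the John--Nirenberg theorem}

In this section we apply the results of Section 3 to the conjugate exponent. If $p_+<\infty$ and $[p]<\infty$, then by Theorem \ref{main2} we have $\kappa(p')<\infty$, and $M$ is bounded on $L^\qq$. The filtration is again arbitrary.

\begin{theorem}
Let $\pp\in\mathcal P$. There is a constant $C$ such that
$$\Big\|\sum_n\E_ng_n\Big\|_\pp\le C\Big\|\sum_ng_n\Big\|_\pp$$
for all sequences $(g_n)$ of nonnegative measurable functions if and only if $[p]<\infty$ and $\kappa(p')<\infty$. When $p_+<\infty$, this is equivalent to $[p]<\infty$.
\end{theorem}

\begin{proof}
For $f\ge0$ we have
$$\E\Big(f\sum_n\E_ng_n\Big)=\sum_n\E(g_n\E_nf)\le\E\Big(Mf\sum_ng_n\Big).$$
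On the other hand, let $g\ge0$ and $g_n=g\chi_{\{\nu=n\}}$, where $\nu$ is the first index at which $\max_{n\le N}\E_nf$ is attained. Then the middle term equals $\E(g\max_{n\le N}\E_nf)$. By Lemma \ref{basic}, the stated inequality is therefore equivalent to the boundedness of $M$ on $L^\qq$. It remains to apply Theorems \ref{main} and \ref{main2}.
\end{proof}

For a martingale $f=(f_n)_{n\ge0}$, with $f_{-1}=0$, put
$$M_nf=\max_{k\le n}|f_k|,\qquad S_nf=\Big(\sum_{k=0}^n|f_k-f_{k-1}|^2\Big)^{1/2},$$
and let $Mf$ and $Sf$ be the limits as $n\to\infty$. The next proof follows the classical argument of Garsia \cite{Ga}; for the intermediate weighted inequality see also \cite{Os}.

\begin{theorem}
Let $1\le p_-\le p_+<\infty$.
\begin{enumerate}
\item If $[p]<\infty$, then $\|Mf\|_\pp\approx\|Sf\|_\pp$ for all martingales $f$, with constants depending only on $p_+$ and $[p]$.
\item If $p_->1$ and $\F=\sigma(\bigcup_n\F_n)$, then $\|Sf\|_\pp\approx\|f\|_\pp$ holds for all $f\in L^\pp$ if and only if $[p]<\infty$.
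\end{enumerate}
\end{theorem}

\begin{proof}
Davis' theorem \cite{Da} states that $\E Mf\approx\E Sf$, with absolute constants, for all martingales. We apply it to $(\chi_A(f_k-f_{n-1}))_{k\ge n}$ with $A\in\F_n$ and obtain
$$\E_n(X_\infty-X_{n-1})\le C\,\E_nY,\qquad n\ge0,$$
where $(X_n,Y)$ is either $(M_nf,Sf)$ or $(S_nf,Mf)$, and $X_{-1}=0$. For $0\le g\in L^\qq$, with $M_{-1}g=0$, it follows that
\begin{align*}
\E(X_\infty g)&=\sum_n\E\big[(X_n-X_{n-1})\E_ng\big]\le\sum_n\E\big[(X_n-X_{n-1})M_ng\big]\\
&=\sum_k\E\big[(X_\infty-X_{k-1})(M_kg-M_{k-1}g)\big]\le C\,\E(Y\,Mg).
\end{align*}
By Lemma \ref{basic}, $\|X_\infty\|_\pp\le4C\|M\|_\qq\|Y\|_\pp$. This proves (1).

In (2), sufficiency follows from (1), Theorem \ref{main2} and $|f|\le Mf$. Conversely, the equivalence of norms gives $\|\E_nf\|_\pp\lesssim\|S_nf\|_\pp\le\|Sf\|_\pp\lesssim\|f\|_\pp$, and Theorem \ref{weak} applies.
\end{proof}

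Finally, let $f\in L^1$ be measurable with respect to $\sigma(\bigcup_n\F_n)$. Following \cite{JZHC}, put
$$\|f\|_{BMO_\pp}=\sup_\tau\frac{\|(f-f_{\tau-1})\chi_{\{\tau<\infty\}}\|_\pp}{\|\chi_{\{\tau<\infty\}}\|_\pp},$$
where $\tau$ runs over the stopping times with $\Pb(\tau<\infty)>0$. For $\pp\equiv1$ this is $\|f\|_{BMO_1}=\sup_n\|\E_n|f-f_{n-1}|\|_\infty$.

\begin{theorem}
Let $1\le p_-\le p_+<\infty$ and $[p]<\infty$, and put $\kappa=\kappa(p')$, so that $\kappa\le p_+(8[p])^{p_+}$. If $0<\|f\|_{BMO_1}<\infty$, then
$$\frac1{8[p]}\|f\|_{BMO_1}\le\|f\|_{BMO_\pp}\le4\kappa\|f\|_{BMO_1}.$$
Moreover, for every stopping time $\tau$ and every $t>0$,
$$\big\|\chi_{\{\tau<\infty,\ |f-f_{\tau-1}|>t\}}\big\|_\pp\le2^{\,1-t/(2\kappa\|f\|_{BMO_1})}\,\|\chi_{\{\tau<\infty\}}\|_\pp .$$
\end{theorem}

\begin{proof}
We may assume that $\|f\|_{BMO_1}=1$. For some $n$ the set $A=\{\E_n|f-f_{n-1}|>1/2\}$ has positive measure. Theorem \ref{weak} gives $\frac12\|\chi_A\|_\pp\le4[p]\,\|(f-f_{n-1})\chi_A\|_\pp$, which proves the lower bound.

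Now let $\tau_0=\tau$ and $\tau_{j+1}=\inf\{n\ge\tau_j:|f_n-f_{\tau_j-1}|>2\}$. On $\Omega_j$ we have
$$2\,\Pb(\Omega_{j+1}|\F_{\tau_j})\le\E_{\tau_j}\big(|f_{\tau_{j+1}}-f_{\tau_j-1}|\chi_{\Omega_{j+1}}\big)\le\E_{\tau_j}|f-f_{\tau_j-1}|\le1,$$
so the sequence is sparse. Furthermore, $|f_{\tau_{j+1}-1}-f_{\tau_j-1}|\le2$ on $\Omega_{j+1}$, and $|f-f_{\tau_j-1}|\le2$ on $\Omega_j\setminus\Omega_{j+1}$. Consequently,
$$|f-f_{\tau-1}|\chi_{\Omega_0}\le2\sum_{j\ge0}\chi_{\Omega_j},\qquad\Omega_0\cap\{|f-f_{\tau-1}|>t\}\subset\Omega_{\lfloor t/2\rfloor}.$$
By \eqref{decay}, applied to $\qq$, we have $\|\chi_{\Omega_j}\|_\pp\le2^{-\lfloor j/\kappa\rfloor}\|\chi_{\Omega_0}\|_\pp$. Both remaining estimates follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADK} D. Adamadze, L. Diening and T. Kopaliani, \emph{Maximal operator on variable exponent spaces}, arXiv:2502.10313.

\bibitem{Ao} H. Aoyama, \emph{Lebesgue spaces with variable exponent on a probability space}, Hiroshima Math. J. \textbf{39} (2009), 207--216.

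\bibitem{Bu} S. M. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. \textbf{340} (1993), 253--272.

\bibitem{CZZ} W. Chen, C. Zhang and G. Zhang, \emph{Weighted estimation by discrete-time sparse domination on martingale spaces}, arXiv:2608.25892.

\bibitem{Da} B. Davis, \emph{On the integrability of the martingale square function}, Israel J. Math. \textbf{8} (1970), 187--190.

\bibitem{Die} L. Diening, \emph{Maximal function on Musielak--Orlicz spaces and generalized Lebesgue spaces}, Bull. Sci. Math. \textbf{129} (2005), 657--700.

\bibitem{DHHMS} L. Diening, P. Harjulehto, P. H\"ast\"o, Y. Mizuta and T. Shimomura, \emph{Maximal functions in variable exponent spaces: limiting cases of the exponent}, Ann. Acad. Sci. Fenn. Math. \textbf{34} (2009), 503--522.

\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev Spaces with Variable Exponents}, Lecture Notes in Math. 2017, Springer, 2011.

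\bibitem{Ga} A. M. Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent Progress}, Benjamin, 1973.

\bibitem{GOR} F. Gon\c calves, T. Oikari and T. Roberts, \emph{An $A_1$ characterization of the boundedness of the maximal function on weighted variable Lebesgue spaces}, arXiv:2611.33058.

\bibitem{HP} T. Hyt\"onen and C. P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE \textbf{6} (2013), 777--818.

\bibitem{JWWZ} Y. Jiao, F. Weisz, L. Wu and D. Zhou, \emph{Variable martingale Hardy spaces and their applications in Fourier analysis}, Dissertationes Math. \textbf{550} (2020); arXiv:1809.07520.

\bibitem{JZHC} Y. Jiao, D. Zhou, Z. Hao and W. Chen, \emph{Martingale Hardy spaces with variable exponents}, Banach J. Math. Anal. \textbf{10} (2016), 750--770; arXiv:1404.2395.

\bibitem{Kop} T. Kopaliani, \emph{Infimal convolution and Muckenhoupt $A_{p(\cdot)}$ condition in variable $L^p$ spaces}, Arch. Math. (Basel) \textbf{89} (2007), 185--192.

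\bibitem{Ler10} A. K. Lerner, \emph{On some questions related to the maximal operator on variable $L^p$ spaces}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4229--4242.

\bibitem{LerA} A. K. Lerner, \emph{The maximal operator on variable Lebesgue spaces: an $\mathcal A_\infty$-characterization}, arXiv:2603.09388.

\bibitem{NS} E. Nakai and G. Sadasue, \emph{Maximal function on generalized martingale Lebesgue spaces with variable exponent}, Statist. Probab. Lett. \textbf{83} (2013), 2168--2171.

\bibitem{Os} A. Os\c{e}kowski, \emph{A Fefferman--Stein inequality for the martingale square and maximal functions}, Statist. Probab. Lett. \textbf{129} (2017), 81--85.

\bibitem{Sha} A. Shalukhina, \emph{The endpoints $p_-=1$ and $p_+=\infty$ for the maximal operator on $L^{p(\cdot)}$ over spaces of homogeneous type}, arXiv:2610.33792.

\bibitem{We} F. Weisz, \emph{Doob's and Burkholder--Davis--Gundy inequalities with variable exponent}, Proc. Amer. Math. Soc. \textbf{149} (2021), 875--888.

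\end{thebibliography}

\end{document}
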